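\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\et}{\textnormal{\'et}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}_{\mathrm{dR}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}

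\title[Logarithmic de Rham comparison via a blow-up]{A short proof of the logarithmic de Rham comparison for rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the logarithmic de Rham comparison theorem for open rigid spaces from Scholze's theorem for proper ones. A blow-up of $X\times\PP^1$ exhibits the cohomology of the open space as a quotient of a relative cohomology group with one pole fewer, in \'etale, de Rham and Hodge cohomology at once. The argument needs no logarithmic site, no logarithmic period sheaf and no duality theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cohomology of a smooth complex variety can be read off from the forms with logarithmic poles on a good compactification.

\begin{theorem}[Deligne \cite{Del71}]
Let $D$ be a strict simple normal crossing divisor on a proper smooth complex variety $X$. Then $H^m(X\setminus D,\mathbb{C})\cong H^m(X,\Omega_X^\bullet(\log D))$, and the Hodge--de Rham spectral sequence of the right hand side degenerates at $E_1$.
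\end{theorem}

A $p$-adic analogue for algebraic varieties, which goes back to questions of Tate \cite{Tat67} and Fontaine, was established by Faltings \cite{Fal89}. Beilinson \cite{Bei12} later found a short proof through derived de Rham cohomology. For proper rigid spaces there is the following result.

\begin{theorem}[Scholze \cite{Sch13}]
Let $X$ be a proper smooth rigid space over a $p$-adic field $k$. Its Hodge--de Rham spectral sequence degenerates, and there is a Galois equivariant filtered isomorphism
\[
H^m_\et(X_{\bar k},\ZZ_p)\otimes_{\ZZ_p}\BdR\cong H^m(X,\Omega_X^\bullet)\otimes_k\BdR .
\]
\end{theorem}

Colmez and Nizio{\l} \cite[Corollary 5.26]{CN17} allowed a boundary divisor when there is a semistable formal model. The general case was settled by Li and Pan \cite{LP} and, independently and with coefficients, by Diao, Lan, Liu and Zhu \cite{DLLZ}. See \cite{LLZ} for compact supports and \cite{Sha} for a semistable refinement. This note gives a much shorter proof of the theorem of Li and Pan.

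\begin{theorem}\label{main}
Let $X$ be a proper smooth rigid space over $k$, let $D$ be a strict simple normal crossing divisor on $X$, and put $U=X\setminus D$ and $C=\hat{\bar k}$.
\begin{enumerate}
\item There is a $\mathrm{Gal}(\bar k/k)$-equivariant filtered isomorphism
\[
H^m_\et(U_{\bar k},\ZZ_p)\otimes_{\ZZ_p}\BdR\cong H^m(X,\Omega_X^\bullet(\log D))\otimes_k\BdR ,
\]
functorial for all morphisms $X'\to X$ that map $U'$ into $U$.
\item The spectral sequence $E_1^{i,j}=H^j(X,\Omega^i_X(\log D))\Rightarrow H^{i+j}(X,\Omega_X^\bullet(\log D))$ degenerates.
\item The logarithmic Hodge--Tate spectral sequence degenerates, and there is a $\mathrm{Gal}(\bar k/k)$-equivariant decomposition
\[
H^m_\et(U_{\bar k},\QQ_p)\otimes_{\QQ_p}C\cong\bigoplus_j H^{m-j}(X,\Omega^j_X(\log D))\otimes_k C(-j).
\]
\end{enumerate}
\end{theorem}

The proofs in \cite{LP} and \cite{DLLZ} enlarge the pro-\'etale site by covers ramified along $D$ and rebuild Scholze's theory there. This takes an Abhyankar lemma, a perfectoid basis, a new primitive comparison theorem, and a logarithmic period sheaf with its Poincar\'e lemma. One could instead dualize the statement with compact supports, as the introduction of \cite{LLZ} points out for algebraic varieties. For rigid spaces that route rests on $p$-adic Poincar\'e duality \cite{LRZ}, and functoriality would require a comparison of traces.

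We use none of these tools. Beyond basic coherent cohomology, our inputs are Scholze's results without boundary, cohomological purity, and Kiehl's tubular neighbourhoods. The last two are also inputs of \cite{LP}. Like \cite{LP}, and unlike \cite{DLLZ}, we treat constant coefficients.

Here is the idea. Scholze's period sheaf on $U$ already gives a functorial map from \'etale to de Rham cohomology. Its construction does not see the Hodge filtration: on an affine curve, for instance, every class in $H^1_\dR$ is represented by a $1$-form. To recover the filtration, suppose that $D$ is smooth. Let $Y$ be the blow-up of $X\times\PP^1$ along $D\times\{0\}$, and let $N$ be the strict transform of $X\times\{0,\infty\}$. Restriction to $U\times\PP^1$, followed by the analogue of integration along a path between $0$ and $\infty$, defines a map
\[
\phi\colon H^{m+1}(Y;N)\longrightarrow H^m(U)
\]
on the cohomology of $Y$ relative to $N$. The main point is that $\phi$ is \emph{surjective}, in \'etale, de Rham and Hodge cohomology alike. Since $Y$ and $N$ are proper and smooth, Scholze's theorem applies to the source, and it then passes to the quotient. In general we remove the components of $D$ one at a time.

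Several ingredients come from earlier work. The space $Y$ is the classical deformation to the normal cone \cite[Chapter 5]{Ful}. Constructing a period map first, and then using this deformation and Gysin sequences in an induction on the boundary, is Beilinson's strategy \cite[\S3]{Bei12}. His map is filtered by construction, whereas here that has to be proved. Tang \cite{Tan} builds Gysin maps from blow-ups without homotopy invariance, and Annala, Hoyois and Iwasa \cite{AHI} use them to recover logarithmic cohomology from proper strata. Section~\ref{sec:blowup} is close in spirit to these two papers, though it does not use them. Lemma~\ref{kiehl} is Kiehl's de Rham theorem \cite{Kie67a} with Banach coefficients, and Lemma~\ref{local} is a truncated form of a known consequence of \cite{Sch13}, compare \cite{Bos}.

The note is arranged as follows. Section~\ref{sec:prelim} sets up relative cohomology, the Gysin sequence and Kiehl's lemma. Section~\ref{sec:period} constructs the period map. Section~\ref{sec:blowup} constructs the surjection $\phi$, and Section~\ref{sec:comp} carries out the induction.

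\subsection*{Notations and Conventions}

The field $k$ is a complete discretely valued extension of $\QQ_p$ with perfect residue field, $G_k=\mathrm{Gal}(\bar k/k)$, and $t\in\BdR^+$ is Fontaine's element. Tensor products with $\BdR$ carry the tensor product filtration. A filtered isomorphism maps each $\Fil^i$ \emph{onto} $\Fil^i$. Rigid spaces are regarded as adic spaces, and $H^m_\et(U_{\bar k},\ZZ_p)$ means $\varprojlim_\nu H^m_\et(U_C,\ZZ/p^\nu)$.

A strict simple normal crossing (SSNC) divisor on a smooth space is a finite family $D=(D_i)$ of divisors such that each $D^J=\bigcap_{i\in J}D_i$ is smooth of pure codimension $|J|$. Members and their intersections may be empty or disconnected. We also write $D$ for the union, and $D+Z$ for the family with one further member $Z$.

Derived functors take values in derived $\infty$-categories, so that total fibres of finite cubes make sense. Equivalently, one may take resolutions on the topos of the diagram at hand, as in \cite[\S5]{Del74}.

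\section{Preliminaries}\label{sec:prelim}

\subsection{Cohomology of triples}

Our induction trades poles for vanishing conditions, so we allow both from the start.

\begin{definition}
A \emph{pair} $(X,D)$ is a proper smooth rigid space over $k$ with an SSNC divisor. We put $U=X\setminus D$. A morphism $(X',D')\to(X,D)$ is a morphism $X'\to X$ that maps $U'$ into $U$.

A \emph{triple} $T=(X,D,E)$ consists of a proper smooth $X$ and two families $D=(D_1,\dots,D_r)$ and $E=(E_1,\dots,E_s)$ that together form an SSNC divisor. We call the $D_i$ the \emph{poles} of $T$. A morphism between triples with the same $s$ is a morphism of the underlying pairs that maps each $E'_i$ into $E_i$.
\end{definition}

On a space over $X$ we keep the letters $D$ and $E$ for their preimages. Logarithmic forms pull back along morphisms of pairs, because a local equation of $D$ pulls back to a unit times a monomial in local equations of $D'$.

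\begin{definition}
A \emph{theory} is one of the following contravariant functors $K$ on pairs, or an extension of scalars of one of them.
\begin{enumerate}
\item $K_\et(X,D)=\bigl(R\varprojlim_\nu R\Gamma_\et(U_C,\ZZ/p^\nu)\bigr)[1/p]$ and its Tate twists. For these we put $\tilde K=K(-1)$.
\item $K_{[a,b]}(X,D)=R\Gamma(X,\Omega_X^{[a,b]}(\log D))$ for $a\le b\le\infty$, where only the terms of the logarithmic de Rham complex in degrees $a,\dots,b$ are kept. We put $\tilde K_{[a,b]}=K_{[a-1,b-1]}$ and $K_\dR=K_{[0,\infty]}$.
\end{enumerate}
For a triple $T$, let $K(T)$ be the total fibre of the cube $J\mapsto K(E^J,D)$, where $J\subset\{1,\dots,s\}$ and $E^\emptyset=X$. We write $H^m(T)$ and $\tilde H^m(T)$ for the cohomology of $K(T)$ and $\tilde K(T)$.
\end{definition}

Thus $H^m(T)$ is the cohomology of $U$ relative to $E$. By definition, a triple $(X,D,E+N)$ has a functorial \emph{relative sequence}
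\begin{equation}\label{relative}
H^m(X,D,E)\to H^m(N,D,E)\xrightarrow{\ \delta\ }H^{m+1}(X,D,E+N)\to H^{m+1}(X,D,E).
\end{equation}
A \emph{transformation} between two theories is a family of additive maps between their groups $H^m(T)$ that commutes with pull-backs and with the maps $\delta$. For example, inclusions and quotients of truncated complexes give transformations.

The complexes $K_{[a,\infty]}(T)$ form a finite filtration of $K_\dR(T)$ with graded pieces $K_{[a,a]}(T)$. The Hodge filtration $F^aH^m_\dR(T)$ is the image of $H^m_{[a,\infty]}(T)$. We say that $T$ \emph{degenerates} if the associated spectral sequence degenerates at $E_1$. This holds if and only if
\begin{equation}\label{degenerate}
H^m_{[a,\infty]}(T)\to H^m_{[a,a]}(T)\quad\text{is surjective for all $a$ and $m$.}
\end{equation}

\subsection{Gysin sequence}

We use cohomological purity in the following form.

\begin{theorem}[Berkovich, Huber]\label{purity}
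Let $i\colon Z\to V$ be a smooth divisor in a smooth rigid space over $C$, with open complement $j$, and let $\Lambda=\ZZ/p^\nu$. Then $j_*\Lambda=\Lambda$, the Kummer class of a local equation of $Z$ gives an isomorphism $i_*\Lambda(-1)\cong R^1j_*\Lambda$, and $R^qj_*\Lambda=0$ for $q\geq2$.
\end{theorem}

See \cite[Theorem 2.1]{Ber95}. As $(V,Z)$ is locally \'etale over an affine space with a hyperplane, this is also the algebraic statement combined with the comparison theorem \cite[Theorem 3.8.1]{Hub96}.

\begin{proposition}\label{gysin}
For every theory and every triple $(X,D+Z,E)$ there is a long exact sequence
\[
\tilde H^{m-2}(Z,D,E)\to H^m(X,D,E)\to H^m(X,D+Z,E)\to\tilde H^{m-1}(Z,D,E).
\]
It is functorial for morphisms $f\colon(X',D',E')\to(X,D,E)$ such that $Z'=f^{-1}(Z)$ as subspaces. The maps $\delta$ of \eqref{relative} form, up to signs, a morphism between such sequences.
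\end{proposition}

\begin{proof}
For pairs there is a fibre sequence
\[
K(X,D)\to K(X,D+Z)\to\tilde K(Z,D)[-1].
\]
For $K_{[a,b]}$ it comes from the residue sequence
\[
0\to\Omega^q_X(\log D)\to\Omega^q_X(\log(D+Z))\to\Omega^{q-1}_Z(\log D)\to0 .
\]
For $K_\et$ it comes from $\Lambda\to Rj_*\Lambda\to i_*\Lambda(-1)[-1]$ on $U_C$, which is the canonical truncation of $Rj_*\Lambda$ by Theorem~\ref{purity}. Residues and Kummer classes commute with the stated pull-backs, and canonical truncation is functorial. So the fibre sequence is functorial on any diagram of such morphisms, in particular on the cube of the $E^J$. Taking total fibres gives the sequence for triples. Taking the fibre in the direction of one member $N$ last gives the assertion about $\delta$.
\end{proof}

For proper smooth $X$, the groups $H^m_\et(X_C,\ZZ/p^\nu)$ are finite \cite[Theorem 1.1]{Sch13}, and coherent cohomology is finite dimensional \cite{Kie67b}. By induction on $r+s$, using \eqref{relative} and Proposition~\ref{gysin}, all the spaces $H^m(T)$ are finite dimensional. The same induction shows that the groups $H^m_\et(U_C,\ZZ/p^\nu)$ are finite. Hence $H^m_\et(X,D,\emptyset)=H^m_\et(U_{\bar k},\ZZ_p)[1/p]$.

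\subsection{Kiehl's lemma}

Let $M$ be a $k$-Banach space. Since $k$ is discretely valued, closed subspaces of Banach spaces are complemented \cite[\S10]{NFA}. A complex of Banach spaces with finite dimensional cohomology has closed images, so it is the direct sum of its cohomology and a contractible complex. Hence $\hotimes_kM$ commutes with the cohomology of such a complex, and in particular it is exact.

For a vector bundle $\cE$, Tate's acyclicity theorem now shows that $W\mapsto\cE(W)\hotimes_kM$, for $W$ affinoid, defines a sheaf $\cE\hotimes M$ without higher cohomology on affinoids.

\begin{lemma}\label{kiehl}
For every pair $(X,D)$, the natural map
\[
K_\dR(X,D)\otimes_kM\to R\Gamma(U,\Omega_U^\bullet\hotimes M)
\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Apply the preceding remarks to the \v Cech complexes of the $\Omega^q_X(\log D)$ for a finite affinoid cover. This identifies the source with $R\Gamma(X,\Omega_X^\bullet(\log D)\hotimes M)$. It remains to compare the two sides on a basis of open subsets $W\subset X$. By Kiehl's tubular neighbourhood theorem \cite[Theorem 1.18]{Kie67a}, there is a basis of affinoids $W=W_0\times\mathbb{D}^e$, with $W_0$ smooth and $\mathbb{D}$ the closed unit disc, on which $D$ is $\{z_1\cdots z_e=0\}$.

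The space $W\cap U$ is the increasing union of the affinoids $\{|z_1|,\dots,|z_e|\geq|p|^\nu\}$, and the restriction maps between them have dense image. So $\Omega^q_U\hotimes M$ has no higher cohomology on $W\cap U$. The sections of $\Omega_U^\bullet\hotimes M$ there are the Laurent series
\[
\sum_{a\in\ZZ^e}z^a\omega_a,\qquad
\omega_a\in(\Omega^\bullet(W_0)\hotimes_k M)\otimes_k{\textstyle\bigwedge^\bullet}\Bigl\langle\frac{dz_1}{z_1},\dots,\frac{dz_e}{z_e}\Bigr\rangle,
\]
such that $\|\omega_a\|\rho^a\to0$ for all $\rho\in(0,1]^e$. The differential preserves the index $a$, and the series supported on $\mathbb{N}^e$ are the logarithmic forms on $W$.

We show that the complementary summand is contractible. For $a\notin\mathbb{N}^e$, let $i$ be the first index with $a_i<0$. Let $h(z^a\omega_a)$ be $a_i^{-1}$ times the contraction of $z^a\omega_a$ with $z_i\,\partial/\partial z_i$. Cartan's formula gives $dh+hd=\mathrm{id}$. With $|p|=1/p$ we have $|a_i^{-1}|\le2^{-a_i}$, and this factor is absorbed by halving $\rho_i$. So $h$ preserves the convergence condition.
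\end{proof}

\section{The period map}\label{sec:period}

This section constructs the comparison map for all triples and treats those without poles.

\begin{proposition}\label{period}
There is a $\BdR$-linear, $G_k$-equivariant transformation
\[
c\colon H^m_\et(T)\otimes_{\QQ_p}\BdR\to H^m_\dR(T)\otimes_k\BdR .
\]
If $T$ has no poles, then $c$ is a filtered isomorphism and $T$ degenerates.
\end{proposition}

We first recall what we need from \cite{Sch13,Sch16}. Let $V$ be a smooth rigid space over $k$, and regard $V_{\bar k}$ as an object of its pro-\'etale site. Then $R\Gamma(V_{\bar k},\hat\ZZ_p)=R\varprojlim_\nu R\Gamma_\et(V_C,\ZZ/p^\nu)$ by \cite[3.15, 3.17, 8.2]{Sch13}. The period sheaf $\OB$ is a filtered $\cO_V$-algebra with a connection $\nabla$. Over $V_{\bar k}$ it contains $\hat\ZZ_p$ and $\BdR$ as horizontal sections, and $t\,\Fil^i=\Fil^{i+1}$. Let $\cD$ be the complex with differential $\nabla$ and terms
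\[
\cD^q=\Fil^{-q}\OB\otimes_{\cO_V}\Omega^q_V .
\]
It receives a map from $\hat\ZZ_p$. It also receives one from $\Fil^0(\Omega_V^\bullet\otimes_k\BdR)$, the complex with terms $\Omega^q_V\otimes_kt^{-q}\BdR^+$. All of this is compatible with $G_k$ and with pull-back in $V$.

\begin{theorem}[Scholze]\label{scholze}
\leavevmode
\begin{enumerate}
\item The space $V$ has a basis of affinoids $W$ on which $\Omega^1$ is free and $R\Gamma(W_{\bar k},\gr^0\OB)=\cO(W)\hotimes_kC$.
\item If $V$ is proper, the natural maps
\[
R\Gamma(V_{\bar k},\hat\ZZ_p)\otimes_{\ZZ_p}\BdR^+\to R\Gamma(V_{\bar k},\cD)\leftarrow R\Gamma\bigl(V,\Fil^0(\Omega_V^\bullet\otimes_k\BdR)\bigr)
\]
are quasi-isomorphisms.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Lemma 5.2 and Proposition 6.16(i)]{Sch13}. Part (2) is the form in which the comparison theorem is proved there, see Corollary 6.13 and the proofs of Theorems 7.11 and 8.4.

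For $l\geq1$, let $B_l(a)=t^a\BdR^+/t^{a+l}\BdR^+$. It is a $k$-Banach space, and for $a\geq a'$ the inclusion induces a continuous map $B_l(a)\to B_l(a')$. These maps and $d$ make the sheaves $\cC_l^q=\Omega_V^q\hotimes B_l(-q)$ into a complex $\cC_l$.

\begin{lemma}\label{local}
For every smooth $V$ there is a natural quasi-isomorphism $R\Gamma(V,\cC_l)\to R\Gamma(V_{\bar k},\cD/t^l)$, compatible with the map $\Fil^0(\Omega_V^\bullet\otimes_k\BdR)\to\cD$.
\end{lemma}

\begin{proof}
Let $k_0\subset k$ be the fraction field of the Witt vectors of the residue field, and let $W\subset V$ be affinoid with ring $R$. By its definition \cite{Sch16}, $\OB^+(W_{\bar k})$ is an algebra over $(R^\circ\hotimes_{\cO_{k_0}}A_{\inf})[1/p]$, on which $\nabla$ is $d\otimes1$. Hence $R\hotimes_{k_0}B_l(0)$ maps to $(\OB^+/\Fil^l)(W_{\bar k})$. The two resulting maps from $k$ agree on $k_0$ and modulo the nilpotent ideal $\Fil^1$. As $k/k_0$ is finite separable, they are equal, so the map factors through $R\hotimes_kB_l(0)$.

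Multiplying by $t^{-q}$ and tensoring with $\Omega^q$ gives a map of complexes $\cC_l(W)\to(\cD/t^l)(W_{\bar k})$. To prove the lemma we may treat each degree $q$ separately. Filtering by powers of $t$ then reduces us to Theorem~\ref{scholze}(1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{period}]
On pairs of dimension at most $n$ we have $G_k$-equivariant maps of functors
\begin{align*}
K_\et(X,D)&\to R\Gamma(U_{\bar k},\cD/t^l)\xleftarrow{\ \sim\ }R\Gamma(U,\cC_l)\\
&\to R\Gamma(U,\Omega_U^\bullet\hotimes B_l(-n))\xleftarrow{\ \sim\ }K_\dR(X,D)\otimes_kB_l(-n).
\end{align*}
The first is induced by $\hat\ZZ_p\to\cD$ and the third by $B_l(-q)\to B_l(-n)$. The other two are Lemmas~\ref{local} and~\ref{kiehl}. Passing to total fibres gives maps $H^m_\et(T)\to H^m_\dR(T)\otimes_kB_l(-n)$ that commute with pull-backs and with $\delta$. They are compatible as $l$ varies. Since $H^m_\dR(T)$ is finite dimensional, their limit is a map
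\[
H^m_\et(T)\to H^m_\dR(T)\otimes_kt^{-n}\BdR^+\subset H^m_\dR(T)\otimes_k\BdR .
\]
It does not change when $n$ increases. Let $c$ be its $\BdR$-linear extension.

Suppose that $T$ has no poles. Applying Theorem~\ref{scholze}(2) to all $E^J$ and taking total fibres, we get
\begin{equation}\label{lattice}
K_\et(T)\otimes_{\QQ_p}\BdR^+\simeq\Fil^0\bigl(K_\dR(T)\otimes_k\BdR\bigr).
\end{equation}
By the compatibility in Lemma~\ref{local}, this induces $c$ after inverting $t$. So $c$ is an isomorphism. Reducing \eqref{lattice} modulo $t$ gives $\dim H^m_\et(T)=\sum_a\dim H^m_{[a,a]}(T)$. This sum is therefore $\dim H^m_\dR(T)$, and $T$ degenerates. Consequently the filtered complex $K_\dR(T)$ is equivalent to the sum of its shifted filtered cohomology groups. Now \eqref{lattice} says that $c$ maps $\Fil^0$ onto $\Fil^0$, and multiplication by $t^i$ gives the same for $\Fil^i$.
\end{proof}

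\section{The blow-up}\label{sec:blowup}

In this section we fix a triple $T=(X,D+Z,E)$ and remove the pole $Z$. Put $P=X\times\PP^1$, with coordinate $u$ on $\PP^1$, and let $\beta\colon Y\to P$ be the blow-up along $Z\times\{0\}$. Let $F$ be the exceptional divisor, a $\PP^1$-bundle over $Z$, and let $G$ be the strict transform of $Z\times\PP^1$. We write $N=X_0\sqcup X_\infty$ both for $X\times\{0,\infty\}$ and for its strict transform, which $\beta$ maps isomorphically onto it.

Near a point of $Z$, choose \'etale coordinates $X\to\mathbb{A}^1\times\mathbb{A}^{n-1}$ such that $Z=\{z=0\}$ for the first coordinate $z$, and the members of $D+E$ are coordinate hyperplanes of the second factor. Then $Y$ is pulled back from $\mathrm{Bl}_{(0,0)}(\mathbb{A}^1\times\PP^1)\times\mathbb{A}^{n-1}$. On the blown-up surface, $X_0,F,G,X_\infty$ form a chain of transversal curves, in this order. It follows that:
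\begin{itemize}
\item $(Y,D+F+G,E+N)$ is a triple;
\item $Y\times_XE^J$ is the analogous blow-up of $E^J\times\PP^1$;
\item $F\cap N$ is the copy of $Z$ in $X_0$, and it is a section of $F\to Z$.
\end{itemize}
The triples $T_0=(X,D,E)$ and $S=(Y,D,E+N)$ have one pole fewer than $T$.

\begin{theorem}\label{key}
In every theory there are linear maps
\[
H^m(T_0)\xrightarrow{\ \psi\ }H^{m+1}(S)\xrightarrow{\ \phi\ }H^m(T),
\]
commuting with all transformations, such that:
\begin{enumerate}
\item $\phi$ is surjective;
\item $\phi\psi$ is the restriction map, and it has the same kernel as $\psi$.
\end{enumerate}
\end{theorem}

Two lemmas precede the proof. Since $D$ and $E$ are only carried along, we write $H^m(V-A;N)$ for $H^m(V,D+A,E+N)$, omitting $A$ or $N$ when absent. Thus $H^m(T_0)=H^m(X)$, $H^m(T)=H^m(X-Z)$ and $H^m(S)=H^m(Y;N)$. Let $\iota$ be the involution $u\mapsto1/u$ of $P$.

\begin{lemma}\label{involution}
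The involution $\iota$ acts trivially on $H^m(P-Z\times\PP^1)$.
\end{lemma}

\begin{proof}
We show that the $(-1)$-eigenspace vanishes on the product of any triple with $\PP^1$, in every theory. The sequences of \eqref{relative} and Proposition~\ref{gysin} are $\iota$-equivariant, so induction on $r+s$ reduces us to $P$ without divisors. We have
\[
H^m(P,\Omega^q_P)=H^m(X,\Omega^q_X)\oplus\bigl(H^{m-1}(X,\Omega_X^{q-1})\otimes_kH^1(\PP^1,\Omega^1)\bigr),
\]
and automorphisms of $\PP^1$ act trivially on $H^1(\PP^1,\Omega^1)$. This settles the theories $K_{[a,b]}$. The \'etale case follows from the de Rham case by Proposition~\ref{period}, as $P$ has no poles.
\end{proof}

\begin{lemma}\label{invariance}
The map $\beta^*\colon H^m(P-Z\times\PP^1;N)\to H^m(Y-F-G;N)$ is an isomorphism.
\end{lemma}

\begin{proof}
In \'etale cohomology this is clear, because $\beta$ is an isomorphism away from $Z\times\PP^1$. In the other theories we may argue stratum by stratum, and $\beta$ is an isomorphism on the strata contained in $N$. So we may drop $E$ and $N$. It then suffices to prove $\mathcal{V}^q=R\beta_*\mathcal{W}^q$, where
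\[
\mathcal{V}^q=\Omega^q_P(\log(D+Z\times\PP^1)),\qquad\mathcal{W}^q=\Omega^q_Y(\log(D+F+G)).
\]

A neighbourhood of $F$ is covered by two charts. On the first, $u=zw$, the divisor $F$ is $\{z=0\}$, and $du/z=dw+w\,dz/z$. On the second, $z=uv$, the divisor $F$ is $\{u=0\}$, and $du/u=dz/z-dv/v$. In both charts, a basis of $\mathcal{W}^1$ is therefore given by a basis of $\Omega^1_X(\log(D+Z))$ together with $du/f$, where $f$ is the equation of $F$. Taking exterior powers, we get an exact sequence
\[
0\to\beta^*\mathcal{V}^q\to\mathcal{W}^q\to\Omega_X^{q-1}(\log(D+Z))\otimes_{\cO_X}\cO_F(F)\to0 .
\]
The last term has no direct images, since $\cO_F(F)$ has degree $-1$ on the fibres of $F\to Z$. We conclude by $R\beta_*\cO_Y=\cO_P$ and the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
\textbf{Step 1}: integration between $0$ and $\infty$.

Consider the connecting map
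\[
\delta\colon H^m(X-Z)\oplus H^m(X-Z)\to H^{m+1}(P-Z\times\PP^1;N).
\]
The involution $\iota$ exchanges the two summands. By Lemma~\ref{involution} and \eqref{relative}, $\delta$ is bijective on $(-1)$-eigenspaces. So for each $y$ in the target there is a unique $x\in H^m(X-Z)$ with $y-\iota^*y=\delta(x,-x)$. The map $y\mapsto x$ sends $\delta(x,0)$ to $x$. Composing with restriction and using Lemma~\ref{invariance}, we obtain
\[
\tau\colon H^{m+1}(Y-F;N)\to H^{m+1}(Y-F-G;N)\cong H^{m+1}(P-Z\times\PP^1;N)\to H^m(X-Z).
\]

The cohomology of $N$ is $H^m(X)\oplus H^m(X)$, and that of $N-(F\cap N)$ is $H^m(X-Z)\oplus H^m(X)$. On the first summands, $x\mapsto\delta(x,0)$ defines maps
\[
\psi\colon H^m(X)\to H^{m+1}(Y;N),\qquad\psi'\colon H^m(X-Z)\to H^{m+1}(Y-F;N).
\]
Since $\delta$ is functorial, $\tau\psi'=\mathrm{id}$. Let $\rho\colon H^{m+1}(Y;N)\to H^{m+1}(Y-F;N)$ be the restriction, and put $\phi=\tau\rho$. All these maps are defined in terms of pull-backs and $\delta$, so they commute with transformations.

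\textbf{Step 2}: the Gysin sequence of $F$.

By Proposition~\ref{gysin}, $\delta$ maps the Gysin sequence of $F\cap N\subset N$ to that of $F\subset Y$ relative to $N$. The former contains the Gysin sequence of $Z\subset X_0$ as a direct summand. This gives a diagram with exact rows, whose middle square commutes and whose outer squares commute up to sign:
\[
\begin{tikzcd}[column sep=small]
\tilde H^{m-2}(Z)\ar[r]\ar[d,"\delta"]&H^m(X)\ar[r]\ar[d,"\psi"]&H^m(X-Z)\ar[r]\ar[d,"\psi'"]&\tilde H^{m-1}(Z)\ar[d,"\delta"]\\
\tilde H^{m-1}(F;Z)\ar[r]&H^{m+1}(Y;N)\ar[r,"\rho"]&H^{m+1}(Y-F;N)\ar[r]&\tilde H^m(F;Z).
\end{tikzcd}
\]
The projection $F\to Z$ is a retraction onto $F\cap N$. Hence $\tilde H^*(F)\to\tilde H^*(Z)$ is surjective, and by \eqref{relative} \emph{both outer vertical maps vanish}.

By the right square, the image of $\psi'$ lies in the image of $\rho$. As $\tau\psi'=\mathrm{id}$, the map $\phi=\tau\rho$ is surjective. By the middle square, $\phi\psi$ is the restriction map. By the left square, $\psi$ kills the kernel of the restriction map, so the two kernels are equal.
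\end{proof}

\section{Comparisons}\label{sec:comp}

\subsection{Comparison for triples}

\begin{theorem}\label{triples}
For every triple $T$, the map $c$ is a filtered isomorphism and $T$ degenerates.
\end{theorem}

\begin{proof}
We use induction on the number of poles. The case of no poles is Proposition~\ref{period}. Let $T=(X,D+Z,E)$. By induction the theorem holds for the triples $T_0$ and $S$ of Section~\ref{sec:blowup}, and for $T_Z=(Z,D,E)$.

\textbf{Step 1}: degeneration.

The map $\phi$ is surjective on $H_{[a,a]}$ and commutes with the transformation $H_{[a,\infty]}\to H_{[a,a]}$. So condition \eqref{degenerate} passes from $S$ to $T$.

\textbf{Step 2}: filtrations.

The map $\phi$ is surjective on each $H_{[a,\infty]}$, so it maps $F^aH^{m+1}_\dR(S)$ onto $F^aH^m_\dR(T)$. It is also surjective on $H_\et$, and it commutes with $c$. Hence, for all $i$,
\begin{align*}
c\bigl(H^m_\et(T)\otimes t^i\BdR^+\bigr)&=\phi\,c\bigl(H^{m+1}_\et(S)\otimes t^i\BdR^+\bigr)\\
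&=\phi\bigl(\Fil^i(H^{m+1}_\dR(S)\otimes\BdR)\bigr)=\Fil^i\bigl(H^m_\dR(T)\otimes\BdR\bigr).
\end{align*}
In particular $c$ is surjective for $T$.

\textbf{Step 3}: dimensions.

In \'etale or de Rham cohomology, let $\varrho^m$ be the rank of $H^m(T_0)\to H^m(T)$. The Gysin sequence gives
\[
\dim H^m(T)=\varrho^m+\varrho^{m+1}+\dim H^{m-1}(T_Z)-\dim H^{m+1}(T_0).
\]
By Theorem~\ref{key}(2), $\varrho^m$ is the rank of $\psi\colon H^m(T_0)\to H^{m+1}(S)$. This map commutes with $c$, which is an isomorphism for $T_0$, $S$ and $T_Z$. So every term on the right is the same in the two theories. The surjection $c$ is therefore bijective for $T$, and by Step 2 it is a filtered isomorphism.
\end{proof}

\begin{remark}
The surjectivity of $\phi$ also shows, by the same induction, that $c$ is the only transformation which agrees with Scholze's isomorphism \eqref{lattice} on triples without poles.
\end{remark}

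\subsection{Proof of the Comparison}

It remains to specialize to $E=\emptyset$.

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (1) and (2) are Theorem~\ref{triples} for $(X,D,\emptyset)$. Equivariance and functoriality are part of Proposition~\ref{period}.

By (2), we have $\gr_F^jH^m(X,\Omega_X^\bullet(\log D))=H^{m-j}(X,\Omega^j_X(\log D))$. Taking $\gr^0$ in (1) therefore gives the decomposition in (3). In particular, the $E_2$-page and the abutment of the logarithmic Hodge--Tate spectral sequence
\[
E_2^{i,j}=H^i(X,\Omega_X^j(\log D))\otimes_kC(-j)\Rightarrow H^{i+j}_\et(U_{\bar k},\QQ_p)\otimes_{\QQ_p}C
\]
have the same finite dimension, so it degenerates. This uses nothing about the way the sequence is constructed. Finally, there is no nonzero $G_k$-equivariant $C$-linear map $C(i)\to C(j)$ for $i\neq j$ \cite{Tat67}. So the filtration that the sequence induces on its abutment is split by the decomposition in (3).
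\end{proof}

\end{document}
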